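\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dir}{dir}
\newcommand{\rev}[1]{\overline{#1}}

\title{A Short Proof of the Characterization of Ortho-Radial Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{ortho-radial drawing}, edges run along concentric circles and along spokes through their common center. Barth, Niedermann, Rutter and Wolf characterized the plane graphs that have such a drawing without bends. They are the graphs with an assignment of angles that is locally consistent and has no monotone cycle around the center.

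We give a short, self-contained proof of this theorem. It is an induction that removes one horizontal segment at a time. The segment is found by following the outer boundary of what remains of the graph until a running count of turns passes from negative to positive. The proof needs no rectangulation, no flows and no reduction to biconnected graphs.
\end{abstract}

\section{Introduction}

An \emph{ortho-radial grid} consists of concentric circles and of spokes that leave their center. Drawings on this grid are used for schematic maps, and they can be viewed as orthogonal drawings on a cylinder. In the plane, Tamassia~\cite{Tam87} showed that prescribed angles can be realized by an orthogonal drawing as soon as they have the right sum at every vertex and in every face. On the cylinder this fails. A cycle around the center may be forced to descend all the time, and then it cannot close up.

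Barth, Niedermann, Rutter and Wolf~\cite{BNRW17} proved that such \emph{monotone cycles}, suitably defined, are the only further obstruction. Their theorem allows the shape of an ortho-radial drawing to be chosen before its coordinates. The goal of this paper is to prove it in a few pages.

\subparagraph*{Related Work.}
Hasheminezhad et al.\ treated paths, cycles and theta graphs~\cite{HHT09}, and rectangular drawings of cubic graphs~\cite{HHMT10}. We know of two proofs of the general theorem.

The original proof~\cite{BNRW17} draws graphs with rectangular faces by means of two flow networks. It reduces the general case to this one by inserting edges. A new horizontal edge can create a monotone cycle, and a long analysis of intersecting cycles shows that some insertion is always safe. Niedermann, Rutter and Wolf~\cite{NRW19} obtained quadratic-time algorithms from this approach; the journal article~\cite{BNRW23} combines both papers.

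The second proof is due to Chang~\cite{Cha25}, and it is the closest to ours. His near-linear-time algorithm orders the horizontal segments greedily from top to bottom and adds virtual vertical edges where necessary. One part of his proof turns such a \emph{good sequence} into a drawing. A separate analysis extracts a monotone cycle of the original graph when the algorithm gets stuck. The input is assumed to be biconnected, which requires a further reduction.

\subparagraph*{Contribution and Outline.}
We take from Chang the idea of working from the top down, with auxiliary vertical edges. Our contribution is a short argument that one can always continue (Lemma~\ref{lem:exists}). We contract everything processed so far into one vertex at infinity and look at a single walk, the outer boundary of a component of the rest. The edges of this walk carry integer labels that count turns. Where the labels pass from negative to positive, the walk runs over a segment that can be removed next. If this never happens, the boundary contains a cycle around the center that is either monotone or itself removable.

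Removing a segment creates no cycle away from infinity, so it cannot create a monotone one. We never have to compare two cycles, and cut vertices need no special treatment. We make no attempt to match Chang's running time.

Sections~\ref{sec:drawings} and~\ref{sec:representations} give the definitions and state the theorem. Section~\ref{sec:labelings} proves the two facts about labels that we need, and Section~\ref{sec:characterization} contains the induction. Only elementary plane topology is assumed. In particular, we do not use Tamassia's theorem.

\section{Ortho-Radial Drawings}\label{sec:drawings}

Graphs are finite, simple and connected. A \emph{4-plane graph} is a plane graph with at least one edge and maximum degree at most~4. Each edge can be traversed in two directions, and $\rev e$ is the reverse of~$e$. Walks may repeat vertices, but paths and cycles may not. We write $W+W'$ for concatenation. The part of $W$ from $x$ to $y$ inclusive is $W[x,y]$, where $x$ and $y$ are vertices or edges.

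A \emph{drawing} always means a bend-free ortho-radial drawing. It is crossing-free and avoids the origin, and each edge is an arc of a circle around the origin or a piece of a spoke. We allow real polar coordinates, since order-preserving changes of the radius and the polar angle move any such drawing onto a grid. A directed edge points \emph{right} (clockwise), \emph{down} (towards the origin), \emph{left} or \emph{up}. We encode these directions by $0,1,2,3$ modulo~4. Edges pointing right or left are \emph{horizontal}. The unbounded face is the \emph{outer face}, and the face containing the origin is the \emph{central face}. They may coincide. All other faces are \emph{regular}.

We measure angles in multiples of $90^\circ$. Suppose that every corner of a plane graph has been given an angle. For consecutive edges $uv$ and $vw$, let $\alpha$ be the angle on their left. This is the sum of the corners at $v$ from $vu$ clockwise to $vw$, or of all corners at $v$ if $u=w$. The \emph{rotation} of this turn is $\rot(uv,vw)=\alpha-2$. Thus a left turn counts $-1$, a right turn $1$, and turning back counts~$2$. If another edge $vx$ lies inside the angle on the left, then
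\begin{equation}\label{eq:detour}
  \rot(uv,vw)=\rot(uv,vx)+2+\rot(xv,vw).
\end{equation}
The rotation of a walk is the sum of the rotations of its turns. For a closed walk this includes the turn from the last edge to the first. Reversing a path or a cycle negates its rotation, provided that the angles sum to~4 at each vertex where it turns. The \emph{contour} $\partial f$ of a face $f$ is the closed boundary walk that has $f$ on its left.

\begin{observation}[\cite{HHT09}]\label{obs:faces}
In a drawing, $\rot(\partial f)$ is $-4$ if $f$ is regular, $0$ if $f$ is exactly one of the outer and the central face, and $4$ if $f$ is both.
\end{observation}

Indeed, follow $\partial f$ by a simple closed curve just inside~$f$, and count angles clockwise. The tangent turns by $-4$ if $f$ is bounded and by $4$ otherwise. This total is $\rot(\partial f)$ plus the polar angle swept by the curve. The latter is $-4$ if $f$ is central only, $4$ if $f$ is outer only, and $0$ otherwise.

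\section{Ortho-Radial Representations}\label{sec:representations}

An \emph{ortho-radial representation} $\Gamma$ of a 4-plane graph gives each corner an angle in $\{1,2,3,4\}$. It also names an outer face, a central face, and a directed \emph{reference edge} $e^\star$ with the outer face on its left.

A cycle $C$ is \emph{essential} if it separates the outer face from the central face. We direct it so that the outer face is on its left side. An \emph{elementary path} for $C$ is a path $P$ that starts at the head of $e^\star$ and meets $C$ exactly in its last vertex~$v$. It gives each edge $e$ of $C$ the \emph{label}
\[
  \ell_C^P(e)=\rot(e^\star+P+C[v,e]).
\]

\begin{definition}[\cite{BNRW17}]\label{def:valid}
The representation $\Gamma$ is \emph{valid} if it satisfies the following conditions.
\begin{enumerate}
\item\label{c:vertex} The angles at each vertex sum to~4.
\item\label{c:face} Each contour has the rotation given in Observation~\ref{obs:faces}.
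\item\label{c:cycle} Each essential cycle $C$ has an elementary path $P$ such that $\ell_C^P$ is identically zero or takes both a positive and a negative value.
\end{enumerate}
\end{definition}

An essential cycle that violates Condition~\ref{c:cycle} is \emph{monotone}. In~\cite{BNRW17} faces are traversed in the opposite direction, which flips the signs in Condition~\ref{c:face}. If $P$ begins with $\rev{e^\star}$, the initial reversal counts~$2$, as in~\cite{BNRW23}.

We call a horizontal edge of a drawing \emph{visible} if the half-line going up from one of its interior points meets no other point of the drawing.

\begin{theorem}[Barth, Niedermann, Rutter and Wolf]\label{thm:main}
A 4-plane graph has a bend-free ortho-radial drawing if and only if it has a valid ortho-radial representation. More precisely, a representation $\Gamma$ is valid if and only if there is a drawing with the angles, the outer face and the central face of $\Gamma$ in which $e^\star$ points right and is visible.
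\end{theorem}

\section{Properties of Labelings}\label{sec:labelings}

For the induction we replace the reference edge by a vertex at infinity, from which any number of vertical edges may hang down.

\begin{definition}\label{def:suspended}
A \emph{suspended graph} is a graph embedded in the sphere, together with a vertex $N$ (the \emph{pole}), a \emph{central} face, and an angle for each corner, such that the following hold.
\begin{enumerate}
\item All angles at $N$ are~0. At every other vertex the angles are positive integers with sum~4.
\item The contour of the central face has rotation~0. All other faces are called \emph{regular}, and their contours have rotation~$-4$.
\end{enumerate}
\end{definition}

The graph may consist of $N$ alone. The edges at $N$ are called \emph{rays} and are directed away from~$N$. Every turn at $N$ has rotation $-2$.

A cycle $C$ is now \emph{essential} if it avoids $N$ and separates $N$ from the central face. We direct it with $N$ on its left side. An \emph{elementary path} $P$ starts at $N$ and meets $C$ exactly in its last vertex~$v$. It defines the labels
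\[
  \ell_C^P(e)=1+\rot(P+C[v,e]).
\]
A suspended graph is \emph{valid} if it satisfies Condition~\ref{c:cycle} of Definition~\ref{def:valid}.

Throughout this section $G$ is a suspended graph. A subgraph inherits its angles by adding up merged corners, and its central face is the one that contains the central face of~$G$. The first lemma uses the edge-deletion argument of~\cite{BNRW23}.

\begin{lemma}\label{lem:subgraph}
Every connected subgraph $H$ of $G$ that contains a ray is a suspended graph. Moreover, let $f$ be a face of $G$ that lies in a regular face $h$ of $H$. If the edges $e,e'$ of $\partial f$ belong to $H$, then $\rot(\partial f[e,e'])=\rot(\partial h[e,e'])$.
\end{lemma}

\begin{proof}
We can pass from $G$ to $H$ by repeatedly deleting a leaf other than $N$ or an edge that lies on a cycle, so it suffices to consider one such step. Deleting a leaf removes a detour from one contour, and by~\eqref{eq:detour} this does not change the rotation.

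Now delete an edge $uv$ on a cycle. Let $uv$ lie on $\partial f$ and $vu$ on $\partial g$, so that $f\neq g$. The contour of the merged face arises from $\partial f$ by substituting the rest of $\partial g$ for~$uv$. By~\eqref{eq:detour}, applied at $u$ and at $v$, the substitution changes the rotation by $\rot(\partial g)+4$. This is zero if $g$ is regular. The first claim follows because at least one of the two faces is regular. The second follows because all faces inside $h$ are regular.
\end{proof}

Apply the lemma to a cycle $C$ together with a shortest path from $N$ to~$C$. In this subgraph $C$ or $\rev C$ is a contour. Hence $\rot(C)\equiv0\pmod 4$, and $\rot(C)=0$ if $C$ is essential. It follows that there is a unique way to give every directed edge a \emph{direction} modulo~4 such that rays point down and
\[
  \dir(e')\equiv\dir(e)+\rot(e,e')\pmod 4
\]
for all consecutive edges $e,e'$. To see this, propagate the rule along a spanning tree. Each remaining edge receives the same direction from both ends, because its fundamental cycle has rotation $0$ modulo~4. Labels are congruent to directions, and the edges leaving a vertex other than $N$ have distinct directions.

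The next lemma is also from~\cite{BNRW17}, where it is proved by rerouting one path into the other. We instead make the two paths disjoint by passing to a cover.

\begin{lemma}\label{lem:independent}
All elementary paths for an essential cycle $C$ give the same labels.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be elementary paths. Identify the sphere with $\mathbb C\cup\{\infty\}$ so that $N=\infty$ and $0$ lies in the central face. Take the preimage of $G$ under $\zeta\mapsto\zeta^m$, where $m=|V(G)|$, and lift the angles. Each regular face lifts to $m$ copies of itself, and the central face lifts to one face of rotation $m\cdot0=0$. So the preimage is a suspended graph, and $C$ lifts to a single essential cycle~$\tilde C$.

Fix a lift $\tilde P$ of $P$. It has fewer than $m$ vertices besides $N$, and the $m$ lifts of $Q$ share only~$N$. Hence some lift $\tilde Q$ meets $\tilde P$ only in~$N$. Let $p$ and $q$ be the last vertices of $\tilde P$ and $\tilde Q$, and put $R=\tilde P+\tilde C[p,q]$. Let $a$ and $b$ be the last edges of $R$ and $\tilde Q$, and let $d$ be the edge of $\tilde C$ leaving~$q$.

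In the subgraph $\tilde P\cup\tilde Q\cup\tilde C$, the walk $R$ followed by the reverse of $\tilde Q$ is the contour of a regular face. By Lemma~\ref{lem:subgraph},
\[
  \rot(R)+\rot(a,\rev b)-\rot(\tilde Q)-2=-4.
\]
By~\eqref{eq:detour} we have $\rot(a,d)=\rot(a,\rev b)+2+\rot(b,d)$, and so $\rot(R+d)=\rot(\tilde Q+d)$. Project both walks to $G$. Complete rounds of $C$ contribute nothing, as $\rot(C)=0$. Therefore $\ell_C^P$ and $\ell_C^Q$ agree on the image of~$d$. Both change by $\rot(e,e')$ from an edge $e$ of $C$ to the next edge $e'$, so they agree everywhere.
\end{proof}

From now on we write $\ell_C$ for these labels.

\section{Characterization of 4-Planar Graphs}\label{sec:characterization}

A \emph{drawing} of a suspended graph $G$ is a drawing in which $N$ lies at infinity, the rays are radial half-lines in the cyclic order given by the embedding, and every edge has its prescribed direction. It then has the embedding and the angles of~$G$.

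The origin automatically lies in the central face. Indeed, replace $N$ by a large circle, so that each turn at $N$ becomes two left turns. By Observation~\ref{obs:faces}, the face containing the origin has rotation $0$ and the others have rotation~$-4$. The same argument shows that any graph drawn in this way, with a vertex at infinity, is a suspended graph.

We prove that a suspended graph has a drawing if and only if it is valid. Section~\ref{sec:removing} describes the induction step, Section~\ref{sec:finding} shows that it always applies, and Section~\ref{sec:proof} derives Theorem~\ref{thm:main}.

\subsection{Removing a Top Segment}\label{sec:removing}

A \emph{segment} is a component of the graph formed by the vertices other than $N$ and the horizontal edges. It is a path, possibly with only one vertex, or a cycle. Its \emph{up edges} and \emph{down edges} are the edges that leave one of its vertices pointing up and down, respectively. A segment $S$ is a \emph{top segment} if
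\begin{itemize}
\item $S$ has an up edge, and all its up edges end at $N$; and
\item whenever $r'$ is the next ray of $S$ to the right of a ray $r$ of $S$, the walk down $r$, right along $S$ and up $r'$ is the contour of a face.
\end{itemize}
If $S$ is a cycle, ``next'' is meant cyclically, and $r'=r$ is possible. The faces in the second condition have rotation $-1-1-2=-4$, so they are regular; see Fig.~\ref{fig:top}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.75]
  \fill[black!12] (1,1) rectangle (3,2);
  \draw[dotted] (-1.2,2)--(5.2,2) node[right]{$N$};
  \draw[very thick] (0,1)--(4,1);
  \foreach \x in {1,3} {\draw (\x,1)--(\x,2);}
  \foreach \x/\j in {0/1,2/2,3/3} {\draw (\x,1)--(\x,0) node[below]{$d_{\j}$};}
  \foreach \x in {0,1,2,3,4} {\fill (\x,1) circle (2.5pt);}
  \foreach \x in {-0.8,4.8} {\draw (\x,0)--(\x,2);}
  \node at (0.4,1.35) {$S$};
  \draw[->] (6.2,1)--(7.2,1);
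  \begin{scope}[xshift=9cm]
    \draw[dotted] (-1.2,2)--(5.2,2) node[right]{$N$};
    \foreach \x/\j in {0/1,2/2,3/3} {\draw (\x,2)--(\x,0) node[below]{$d_{\j}$};}
    \foreach \x in {-0.8,4.8} {\draw (\x,0)--(\x,2);}
  \end{scope}
\end{tikzpicture}
\caption{Removing a top segment $S$. The pole is shown as a dotted line, and the shaded region is a face. The down edges of $S$ become rays.}
\label{fig:top}
\end{figure}

\begin{lemma}\label{lem:remove}
Let $S$ be a top segment of a valid suspended graph $G$. There is a valid suspended graph $G'$ on the vertex set $V(G)\setminus V(S)$ such that every drawing of $G'$ yields a drawing of $G$ with $S$ above all other vertices of $G-N$.
\end{lemma}

\begin{proof}
Let $d_1,\dots,d_q$ be the down edges of $S$ from left to right. None of them ends in $S$, since all up edges of $S$ end at~$N$. Obtain $G'$ by shrinking $S$, its rays and the faces between them into~$N$. Then $d_1,\dots,d_q$ become consecutive rays, which take the place of the rays of~$S$. Set the angles at $N$ to $0$, and keep all other angles and the central face.

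We check that the remaining faces keep their rotations. There is nothing to check if $G'$ is the pole alone. Otherwise a contour changes only where it touches $S$, and this happens in one of three ways.
\begin{itemize}
\item It goes up a down edge, left along $S$, and down the preceding down edge. These two left turns are replaced by one turn at~$N$.
\item The segment is a path, and the contour goes up $d_1$, around the left end of $S$ and up the first ray of $S$, or it goes down the last ray, around the right end and down~$d_q$. The turns at $S$ sum to $0$ and disappear.
\item The segment is a path, $q=0$, and the contour goes down the last ray of $S$, around $S$ and up the first ray. The turns at $S$ sum to~$2$. They and the two adjacent turns at $N$ are replaced by one turn at~$N$.
\end{itemize}
So $G'$ is a suspended graph. Its edges have the same directions as in $G$, since these satisfy the defining rule.

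An essential cycle $C$ of $G'$ is an essential cycle of~$G$. An elementary path for $C$ in $G'$ either is one in $G$, or starts with some~$d_j$. In the latter case we prefix a ray of $S$ and a path in~$S$, which adds turns of total rotation~$0$. Hence $C$ has the same labels in both graphs, and $G'$ is valid.

Given a drawing of $G'$, choose a circle above all its vertices other than~$N$. It crosses only the rays. Cut off each $d_j$ at this circle and put its endpoint in $S$ there. Place the other vertices of $S$ on the circle in the correct order, within the gap that the remaining rays of $G'$ leave for~$S$. (If $S$ is a cycle, there are no remaining rays and $S$ takes the whole circle.) Draw the edges of $S$ along the circle and its rays upwards. No crossings arise, and all directions and the order of the rays are correct.
\end{proof}

\subsection{Finding a Top Segment}\label{sec:finding}

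\begin{lemma}\label{lem:exists}
Let $G$ be a valid suspended graph with more than one vertex. Then $G$ has a top segment, or we can add one ray so that the result is a valid suspended graph with a top segment.
\end{lemma}

\begin{proof}
For a component $K$ of $G-N$, let $K^+$ consist of $K$, the pole and the rays into~$K$. It is a suspended graph by Lemma~\ref{lem:subgraph}. We call its faces at $N$ the \emph{gaps} of~$K$.

\smallskip\noindent\textbf{Choosing a component.}
We choose $K$ so that all its regular gaps are faces of~$G$. This is possible, for suppose that a regular gap $g$ of $K$ is not a face of~$G$. Then $g$ contains another component~$K'$. Everything outside $g$, apart from $N$, lies in one gap of $K'$, which is therefore central. So the regular gaps of $K'$ are properly contained in~$g$. We replace $K$ by $K'$ and repeat; the process ends because the gaps shrink.

If $K$ is a single vertex, it is a top segment. So assume that $K$ has an edge.

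\smallskip\noindent\textbf{Labeling its boundary.}
Let $r_1,\dots,r_k$ be the rays into $K$ in cyclic order from left to right, and put $r_{k+1}=r_1$. As $K$ is connected, each gap has exactly one corner at~$N$. Let $W_i$ be the contour of the gap between $r_i$ and $r_{i+1}$, read as an open walk that goes down $r_i$, through $K$ and up~$r_{i+1}$. It is also part of a contour of~$G$. Label its edges by
\[
  \lambda(e)=1+\rot(W_i[r_i,e]).
\]
The first label is $1$. The turn at $N$ counts $-2$, so the last label is $-1$ if the gap is regular and $3$ if it is central.

If we concatenate $W_1,\dots,W_k$ and omit the rays, we get the contour $W$ of the face of $K$ that contains~$N$. Suppose that the labels $-1$ and $1$ meet at an omitted ray $r$, and let $e,e'$ be the edges of $W$ before and after it. Then~\eqref{eq:detour} gives
\begin{equation}\label{eq:step}
  \lambda(e')-\lambda(e)=\rot(e,e').
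\end{equation}
Within each $W_i$ this equation holds by definition. We now find a walk along $W$ that satisfies~\eqref{eq:step} throughout and has a negative label followed later by a positive one.

\textbf{Case 1, some gap is central.} Number the rays so that its contour is~$W_k$. Let $W_0$ be a copy of $W_k$ with all labels lowered by~4, so that they run from $-3$ to~$-1$. Concatenate $W_0,W_1,\dots,W_k$ and omit the rays. At every junction the labels $-1$ and $1$ meet, so~\eqref{eq:step} holds. The first label of this walk is at most $-3+1<0$, and the last is at least $3-1>0$.

\textbf{Case 2, all gaps are regular.} Now~\eqref{eq:step} holds all the way around~$W$. The central face lies outside the face of $K$ that contains $N$, so the boundary of that face contains an essential cycle~$C$. Each directed edge $e$ of $C$ lies on some~$W_i$. Take an elementary path $P$ for $C$ that starts with~$r_i$. The face of $P\cup C$ at $N$ is regular and has contour $P+C+\rev P$. The second part of Lemma~\ref{lem:subgraph} therefore gives $\lambda(e)=\ell_C(e)$.

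Since $G$ is valid, $\lambda$ takes both signs on $C$ or vanishes on~$C$. Suppose that it vanishes, so that $C$ is a segment. If no up edge of $C$ belongs to $K$, then $W=C$, the gaps lie between successive rays of $C$, and $C$ is a top segment. We are then done. If an up edge of $C$ does belong to $K$, then $W$ leaves $C$ along it with label $-1$ and returns along it with label~$1$. So we may assume that $\lambda$ takes both signs on $W$, and we obtain the desired walk by going around $W$ twice.

\smallskip\noindent\textbf{Reading off the segment.}
In both cases the walk contains consecutive edges $e_0,\dots,e_{m+1}$, with $m\geq0$, such that
\[
  \lambda(e_0)<0,\qquad \lambda(e_1)=\dots=\lambda(e_m)=0,\qquad \lambda(e_{m+1})>0.
\]
Let $v_j$ be the head of $e_j$, and let $S=v_0\dots v_m$. The edges of $S$ point right. At $v_j$ the walk passes a corner of~$K$. By~\eqref{eq:step}, the directions inside this corner are the integers strictly between $\lambda(e_j)-2$ and $\lambda(e_{j+1})$, taken modulo~4. No edge of $K$ leaves $v_j$ in any of them. They include $-1$ (up) for every $j$, as well as $-2$ (left) for $j=0$ and $0$ (right) for $j=m$. Hence $S$ is a path and a whole segment. Moreover, each of its up edges ends at $N$ and is a ray that was omitted at one of these corners.

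Suppose that $S$ has a ray. The walk down one ray of $S$, right along $S$ and up the next is then the contour of a gap. Its rotation is $-4$, so this gap is regular, and it is a face of $G$ by the choice of~$K$. Thus $S$ is a top segment.

Suppose that $S$ has no ray. Then $e_0,\dots,e_{m+1}$ lie on a single walk $W_i$, which is part of the contour of a face $f$ of~$G$. Insert into $f$ an edge that leaves $v_0$ pointing up and ends at $N$, in the corner where $W_i$ starts if $i\geq1$ and in the corner where it ends if $i=0$. This cuts off a face with contour
\[
  W_i[r_i,e_0]+v_0N\quad(i\geq1)\qquad\text{or}\qquad Nv_0+W_0[e_1,\rev{r_1}]\quad(i=0).
\]
The new turn is $\rot(e_0,v_0N)=-1-\lambda(e_0)$ in the first case and $\rot(Nv_0,e_1)=\lambda(e_1)-1$ in the second. So in both cases the labels along this contour run from $1$ to $-1$, and with the turn at $N$ its rotation is~$-4$. By the computation in Lemma~\ref{lem:subgraph}, the other part of $f$ has the same rotation as $f$. We make it the central face if $f$ was central.

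The result is a suspended graph in which $S$ is a top segment with one ray. Essential cycles avoid $N$, so they and their labels are unchanged, and the graph is still valid.
\end{proof}

\subsection{Proof of the Characterization}\label{sec:proof}

\begin{theorem}\label{thm:suspended}
A suspended graph has a drawing if and only if it is valid.
\end{theorem}

\begin{proof}
We draw valid graphs by induction on the number of vertices. The pole alone has the empty drawing. For a larger graph, obtain a top segment from Lemma~\ref{lem:exists}, apply Lemma~\ref{lem:remove} and the induction hypothesis, and erase the added ray if there is one.

For the converse we look at the top of a cycle, as in~\cite{BNRW17}. Let $C$ be an essential cycle in a drawing. The highest circle that $C$ touches contains an edge $e$ of $C$, and $e$ points right because $N$ is on the left side of~$C$. Draw a half-line upwards from an interior point of $e$, on a spoke without vertices. Put new vertices at its start and at its crossings. In the resulting suspended graph the old elementary paths give the old labels, and the half-line is an elementary path that gives $e$ the label~$0$. So $\ell_C(e)=0$ by Lemma~\ref{lem:independent}.

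If all of $C$ lies on this circle, then all its labels are~$0$. Otherwise, consider the maximal subpath of $C$ on the circle that contains~$e$. The cycle enters it from below by a right turn and leaves it by a right turn. The edges before and after it have labels $-1$ and~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Gamma$ satisfy Conditions~\ref{c:vertex} and~\ref{c:face}. Subdivide $e^\star$ by a vertex $z$, put a pole $N$ in the outer face, and add a ray $Nz$ that meets $e^\star$ from the left at right angles. The contour of the outer face gains two left turns and one turn at $N$, so its rotation drops by~4. We obtain a suspended graph $G_\Gamma$ with the same essential cycles as~$\Gamma$.

The labels are the same as well. Let $P$ be an elementary path in $\Gamma$ for a cycle~$C$. If $e^\star$ lies on $C$, both $P$ and the path $Nz$ give it the label~$0$. Otherwise we start with $Nz$ and join $P$ as follows. If $P$ begins with $\rev{e^\star}$, we turn right and have label $1+1=2$ on $\rev{e^\star}$. If not, we turn left and have label $1-1=0$ on $e^\star$. In each case we get an elementary path in $G_\Gamma$ with the same labels as~$P$. By Lemma~\ref{lem:independent}, $\Gamma$ is valid if and only if $G_\Gamma$ is.

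Erasing the ray from a drawing of $G_\Gamma$ gives a drawing of $\Gamma$ in which $e^\star$ points right and is visible. Conversely, if $\Gamma$ has such a drawing, then Conditions~\ref{c:vertex} and~\ref{c:face} hold by Observation~\ref{obs:faces}, and adding the half-line gives a drawing of $G_\Gamma$. The second statement of the theorem now follows from Theorem~\ref{thm:suspended}.

For the first statement it remains to choose a reference edge in a given drawing. A highest horizontal edge, directed to the right, is visible and has the outer face on its left. If there is no horizontal edge, the graph is a path, and any reference edge will do.
\end{proof}

Suppose that the segment of $e^\star$ has no up edge in a valid representation~$\Gamma$. Then it is a top segment of $G_\Gamma$, and removing it first puts $e^\star$ on the outermost circle of the drawing. This gives the form of the theorem used in~\cite{Cha25}.

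\section{Conclusion}

We have shown that the characterization of ortho-radial drawings follows from one induction step, the removal of a top segment. Validity is needed only to exclude that the cycle $C$ in Case~2 of Lemma~\ref{lem:exists} is monotone. The proof therefore describes a procedure that, on any locally consistent input, returns either a drawing or a monotone cycle. If the outer face is also the central face, Case~2 never occurs, and the same argument proves Tamassia's theorem that locally consistent angles can be realized in the plane.

\begin{thebibliography}{9}

\bibitem{BNRW17}
L.~Barth, B.~Niedermann, I.~Rutter, and M.~Wolf.
Towards a topology-shape-metrics framework for ortho-radial drawings.
In \emph{Proc.\ 33rd Symposium on Computational Geometry (SoCG 2017)}, pages 14:1--14:16, 2017. arXiv:1703.06040.

\bibitem{BNRW23}
L.~Barth, B.~Niedermann, I.~Rutter, and M.~Wolf.
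A topology-shape-metrics framework for ortho-radial graph drawing.
\emph{Discrete \& Computational Geometry}, 2023. doi:10.1007/s00454-023-00593-y. arXiv:2106.05734.

\bibitem{Cha25}
Y.-J.~Chang.
Ortho-radial drawing in near-linear time.
\emph{TheoretiCS}, 4, Article 11, 2025. Preliminary version in ICALP 2023. arXiv:2305.00425.

\bibitem{HHMT10}
M.~Hasheminezhad, S.~M.~Hashemi, B.~D.~McKay, and M.~Tahmasbi.
Rectangular-radial drawings of cubic plane graphs.
\emph{Computational Geometry}, 43:767--780, 2010.

\bibitem{HHT09}
M.~Hasheminezhad, S.~M.~Hashemi, and M.~Tahmasbi.
Ortho-radial drawings of graphs.
\emph{Australasian Journal of Combinatorics}, 44:171--182, 2009.

\bibitem{NRW19}
B.~Niedermann, I.~Rutter, and M.~Wolf.
Efficient algorithms for ortho-radial graph drawing.
In \emph{Proc.\ 35th Symposium on Computational Geometry (SoCG 2019)}, 2019. arXiv:1903.05048.

\bibitem{Tam87}
R.~Tamassia.
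On embedding a graph in the grid with the minimum number of bends.
\emph{SIAM Journal on Computing}, 16(3):421--444, 1987.

\end{thebibliography}

\end{document}
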